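# Row-sum mass lumping of arbitrary order for cut finite elements, at the time step of the uncut mesh

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burman, Hansbo and Larson combined a discrete extension operator with row-sum mass lumping to obtain an explicit cut finite element method for the wave equation. Their theorem covers linear elements and time steps $k\le ch$ with $c$ sufficiently small. We construct a different extension, for continuous elements of any degree $p$ and for Dirichlet or Neumann conditions on a Lipschitz domain. The row-sum masses are uniformly positive. The critical time step is at least that of the uncut background mesh, for every position of the boundary. With an explicit time integrator of any even order $2\nu$, the error is $O(h^p+k^{2\nu})$ in the energy norm and, under elliptic regularity, $O(h^{p+1}+k^{2\nu})$ in $L^2$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain with boundary $\Gamma$. We consider

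$$u_{tt}-\Delta u=f\quad\text{in }(0,T)\times\Omega,\qquad u=0\ \text{ or }\ \partial_nu=0\quad\text{on }\Gamma, \tag{1}$$

on a mesh that $\Gamma$ cuts arbitrarily.

### Previous results

Burman, Hansbo and Larson [1] treat the Dirichlet problem on smooth domains. They use continuous linear elements, a discrete extension, row-sum lumping and leapfrog time stepping. For $k/h$ sufficiently small they obtain errors $O(h^2+k^2)$ in $L^2$ and $O(h+k^2)$ in $H^1$.

Their analysis needs positive row sums, which is not automatic for extensions of their type. Take the one-dimensional analogue with integer nodes and right endpoint $\vartheta\in(0,1)$, and extend to the cut cell $[0,1]$ from $[-3,-2]$. Then $v(1)=4v(-2)-3v(-3)$. The row sum at the node $-3$ is $1-3\vartheta^2/2$, which can be negative.

Other work achieves some of the three goals of high order, diagonal mass and an unreduced time step.

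* Ghost penalties give high-order continuous methods with cut-independent time steps [2], with a non-diagonal mass matrix.
* High-order error estimates are known for hybrid, merged-cell and discontinuous Galerkin methods [3, 4, 5]. Discontinuous spaces on agglomerated cells have block-diagonal mass matrices. The explicit time-step conditions are of the form $k\le ch$ with $c$ independent of the cut.
* Row-sum lumping has been combined with polynomial extension for splines [6], but it is only second-order accurate there. Coarsening near the boundary is known to improve the time step of lumped spline discretizations [7, 8]; it does not address that accuracy limit.
* Bürchner et al. [9] recover the time step of uncut spectral elements by modifying eigenvalues of the cut elements. Their cut-element mass matrices are full, and optimal convergence is shown numerically. They leave accurate lumping of these matrices as an open problem [9, §2.2].

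### What is new

We prove all three properties together, for a subspace of the standard continuous finite element space. The algorithm is that of [1]: extend, assemble the symmetric Nitsche form, and lump by row sums. Only the extension changes. Outside a strip of width $O(h)$ the method is the usual mass-lumped method. To my knowledge, this is the first such result for $p\ge2$. For $p=1$ it replaces the small CFL constant of [1] by that of the background mesh, and it proves positivity of the masses.

In the strip we use a flat-top partition of unity [10] and the weighted local inner products of Schweitzer's variational mass lumping [11]. Interpolation into the finite element space destroys the consistency of that lumping on cut cells. The key step is a local moment correction that restores consistency exactly and is small enough to leave the time step unaffected.

## 2. Setting and main results

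### The background method

Take a conforming mesh of a polyhedral neighbourhood of $\overline\Omega$. Its closed cells $K$ are affine images of a reference simplex or cube. They have diameter at most $h$ and contain balls of radius comparable to $h$.

We use a continuous Lagrange element with local polynomial spaces $P(K)\supset\mathbb P_p$, $p\ge1$, and nodes $\mathcal N(K)$. We assume it has a nodal quadrature rule $Q_K(g)=\sum_{x\in\mathcal N(K)}\omega_{K,x}g(x)$, mapped from the reference cell, with

$$\omega_{K,x}>0,\qquad Q_K(qv)=\int_Kqv\quad\text{for }q\in\mathbb P_{\max(p-2,0)},\ v\in P(K). \tag{Q}$$

Examples are linear simplicial elements, Gauss–Lobatto $\mathbb Q_p$ elements for every $p$ and $d$, and the enriched simplicial elements of [12, 13].

A cell is *active* if it meets $\Omega$. It is *interior* if it lies in $\Omega$, and *cut* if it is active but not interior. Let $V_h$ be the finite element space on the active cells, with nodal basis $\{\phi_x\}$. Put

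$$\omega_x=\sum_{K\text{ interior},\ x\in\mathcal N(K)}\omega_{K,x},\qquad \delta(x)=\operatorname{dist}(x,\Gamma),\qquad\Sigma_r=\{x\in\mathbb R^d:\delta(x)<r\}.$$

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and add a subscript for other sets. For $r\ge h$ define

$$\lambda(r)=\max\Big\{\frac{\|\nabla v\|^2}{\sum_x\omega_xv(x)^2}:\ 0\ne v\in\operatorname{span}\{\phi_x:\delta(x)>r\}\Big\}.$$

Only interior cells enter this quotient. It is a Rayleigh quotient for principal submatrices of the stiffness and lumped mass matrices of the uncut background mesh. Hence $\lambda(r)\le\lambda_{\rm bg}$, the largest eigenvalue of the background method. The leapfrog limit of that method is $k_{\rm bg}=2/\sqrt{\lambda_{\rm bg}}$.

For the Dirichlet problem, fix any $\gamma>0$ and set

$$a(v,w)=(\nabla v,\nabla w)-(\partial_nv,w)_\Gamma-(v,\partial_nw)_\Gamma+\gamma h^{-1}(v,w)_\Gamma .$$

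For the Neumann problem, omit the boundary terms. To define gradients on $\Gamma$, partition $\Gamma$ into measurable sets $\Gamma_K\subset K$, with $K$ cut, and use $\nabla(v|_K)$ on $\Gamma_K$. Green's formula gives

$$a(z,w)=(-\Delta z,w)\qquad(w\in V_h+H^2(\Omega)) \tag{2}$$

whenever $z\in H^2(\Omega)$ satisfies the boundary condition.

The construction has one parameter, the strip width $H=Lh$. A node is *free* if $\delta(x)>H$.

Constants $c,C,L_0$ depend only on $\Omega$, the reference element, the mesh regularity and $\gamma$. They do not depend on $h$, on $L$, or on how $\Gamma$ cuts the mesh. Constants $C_L$ and $h_0(L)$ may also depend on $L$.

**Theorem 1 (masses and time step).** *There is $L_0$ such that, for $L\ge L_0$ and $h\le h_0(L)$, the space $V\subset V_h$ and basis $\{\psi_i\}$ constructed below have the following properties.*

1. *$\mathbb P_p\subset V$ and $\sum_i\psi_i=1$. The basis consists of the $\phi_x$ at free nodes and of $O(H^{1-d})$ functions supported in balls of radius $3H$ centred on $\Gamma$. Each cell meets at most $C$ supports.*

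2. *The row sums $m_i=\sum_l(\psi_i,\psi_l)$ satisfy $m_i\ge ch^d$ and equal $\omega_x$ at free nodes. The diagonal form $m(\sum\alpha_i\psi_i,\sum\beta_i\psi_i)=\sum m_i\alpha_i\beta_i$ satisfies*
$$c\|v\|^2\le m(v,v)\le C\|v\|^2\qquad(v\in V).$$

3. *The operator $A:V\to V$ defined by $m(Av,w)=a(v,w)$ is positive semidefinite, and*
$$\lambda(H)\le\lambda_{\max}(A)\le\lambda(H-h)\le\lambda_{\rm bg}. \tag{3}$$

The lower bound in (3) holds for every symmetric method whose matrices agree with the background matrices on the free nodes. In that class, the upper bound is therefore optimal up to one layer of cells.

### The fully discrete method

Section 5 defines a local interpolation operator $J$ into $V$, with $Jg(x)=g(x)$ at free nodes. We use the modified-equation schemes of order $2\nu$, $\nu\ge1$ (cf. [14]). Given a time $t$, consider the recursion

$$y_{l+2}=-Ay_l+J\partial_t^lf(t). \tag{4}$$

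For $n\ge1$, take $t=t_n=nk$ and $y_0=u_h^n$, and set

$$u_h^{n+1}=2u_h^n-u_h^{n-1}+2\sum_{l=1}^{\nu}\frac{k^{2l}}{(2l)!}\,y_{2l}. \tag{5}$$

To start, let $u_h^0=Ju(0)$. Take $t=0$, $y_0=u_h^0$ and $y_1=Ju_t(0)$, and set $u_h^1=\sum_{l=0}^{2\nu}k^ly_l/l!$.

For $\nu=1$ this is leapfrog. Each step applies $A$ exactly $\nu$ times, at a cost of $O(h^{-d})$ operations each. No global system is solved, including at the start.

For the $L^2$ estimate we assume elliptic regularity, which holds for $C^{1,1}$ domains and for convex domains:

**(R)** For $g\in L^2(\Omega)$, the solution of $z-\Delta z=g$ with the boundary condition of (1) satisfies $\|z\|_{H^2(\Omega)}\le C\|g\|$.

**Theorem 2 (convergence).** *Let $L\ge L_0$ and $h\le h_0(L)$. Let $u\in C^{2\nu+2}([0,T];W^{p+3,\infty}(\Omega))$ solve (1), with norm $\mathcal U$ in that space. Suppose*
$$k\le k_*:=2/\sqrt{\lambda(H-h)},$$
*which holds in particular if $k\le k_{\rm bg}$. Put $\varepsilon^n=u(t_n)-u_h^n$. The following estimates hold for all time levels in $[0,T]$.*

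*(a) Under (R),*
$$\|\varepsilon^n\|\le C(h^{p+1}+k^{2\nu})\,\mathcal U .$$

*(b) Suppose that $\nu\ge2$, or that $\nu=1$ and $k\le\sigma k_*$ for a fixed $\sigma<1$. Then, without (R),*
$$\|\varepsilon^n\|_{H^1(\Omega)}+k^{-1}\|\varepsilon^{n+1}-\varepsilon^n\|\le C(h^{p}+k^{2\nu})\,\mathcal U .$$

*(c) Under the hypotheses of both (a) and (b), if $u_h^0$ is instead the elliptic projection $Ru(0)$ of Section 6, then*
$$k^{-1}\|\varepsilon^{n+1}-\varepsilon^n\|\le C(h^{p+1}+k^{2\nu})\,\mathcal U .$$

*Here $C$ may also depend on $T$, $\nu$ and, where it occurs, $\sigma$. It does not depend on $L$.*

The independence of $L$ shows that the time step is not gained at the expense of the leading error constant. In the proof, every $L$-dependent error term carries an extra factor $h^{1/2}$.

## 3. The extension operator

We use standard properties of bounded Lipschitz domains. There is $\kappa\in(0,1)$ such that, for $y\in\Gamma$ and small $r$, the set $\Omega\cap B(y,r)$ contains a ball of radius $\kappa r$. Also $|\Gamma\cap B(y,r)|\le Cr^{d-1}$ and $|\Sigma_r|\le Cr$. Sobolev functions on $\Omega$ are extended by Stein's operator [15], which is bounded from $W^{l,q}(\Omega)$ to $W^{l,q}(\mathbb R^d)$ for all $l\ge0$ and $1\le q\le\infty$.

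Assume from now on that $L\ge24/\kappa^2$ and that $H$ is small.

**Cells.** An active cell is *regular* if all its nodes are free, and a *strip cell* if none is. Non-regular cells lie in $\{\delta\le H+h\}\subset\Sigma_{2H}$. Non-strip cells are interior and lie in $\{\delta>H-h\}$. Cut cells are strip cells. We write $x_K$ for the barycentre of $K$.

**Partition of unity.** Let $\{y_j\}$ be a maximal $H$-separated subset of $\Gamma$, and let $B_j=B(y_j,3H)$. There are at most $CH^{1-d}$ such balls, and they have bounded overlap. Define

$$\tilde\chi_j(x)=\Big(\tfrac H2+\min_i|x-y_i|-|x-y_j|\Big)_+,\qquad\chi_j=\tilde\chi_j\Big/\sum_i\tilde\chi_i .$$

Each $\tilde\chi_j$ is 2-Lipschitz, and $\sum_i\tilde\chi_i\ge H/2$. Thus $\chi_j\ge0$ and $\sum_j\chi_j=1$. By separation, $\chi_j=1$ on $B(y_j,H/4)$.

For a strip cell $K$, let $I(K)$ be the set of $j$ with $\chi_j\not\equiv0$ on $K$. Since $\min_i|x-y_i|\le\delta(x)+H$,

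$$\chi_j(x)>0\quad\Longrightarrow\quad|x-y_j|<\delta(x)+3H/2 . \tag{6}$$

Hence $K\subset B_j$ for $j\in I(K)$. It follows that $\#I(K)\le C$ and that each $\chi_j$ is $C/H$-Lipschitz on $K$.

**Cores.** Choose a ball of radius $\kappa H/4$ in $\Omega\cap B(y_j,H/4)$, and let $Z_j$ be the concentric ball of radius $\kappa H/16$. The cells meeting $Z_j$ are the *core cells* of $j$. They are interior, and on them $\chi_j=1$ and $\kappa H/8<\delta<H/4$.

**Donor cells.** For a cut cell $K$, choose $y\in K\cap\Gamma$ and a ball of radius $3h$ in $\Omega\cap B(y,3h/\kappa)$. Let $K'$ be a cell containing the centre of that ball. All cells meeting $K'$ are interior, and they lie in $\Sigma_{\kappa H/8}$ because $3h/\kappa\le\kappa H/8$.

**Definition of the extension.** A coefficient vector $\mathbf v$ consists of a number $v_x$ for each free node and a polynomial $v_j\in\mathbb P_p$ for each $j$. Define $G\mathbf v\in V_h$ by its nodal values,

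$$G\mathbf v(x)=\begin{cases}v_x,&x\text{ free},\\ \sum_j\chi_j(x)v_j(x),&\text{otherwise}.\end{cases}$$

For each cut cell put $\bar v_K=\sum_j\chi_j(x_K)v_j\in\mathbb P_p$. Let $\beta_K\in\mathbb P_p$ solve

$$\sum_{x\in\mathcal N(K')}\omega_x\beta_K(x)q(x)=\int_{K\cap\Omega}(\bar v_K-G\mathbf v)\,q\qquad\text{for all }q\in\mathbb P_p. \tag{7}$$

The left side is an inner product on $\mathbb P_p$, so $\beta_K$ exists and is unique. Set

$$b_K=\sum_{x\in\mathcal N(K')}\beta_K(x)\phi_x,\qquad E\mathbf v=G\mathbf v+\sum_{K\text{ cut}}b_K,\qquad V=\operatorname{range}E .$$

The corrections $b_K$ vanish on cut cells and outside $\Sigma_{\kappa H/8}$. So $v=E\mathbf v$ satisfies $v(x)=v_x$ at free nodes and $v=v_j$ on the core cells of $j$. Thus $E$ is injective and extends data given inside $\Omega$. We identify $v\in V$ with its coefficient vector.

If $q\in\mathbb P_p$, $v_x=q(x)$ and $v_j=q$, then $G\mathbf v=\bar v_K=q$ and all $b_K$ vanish. Hence $\mathbb P_p\subset V$.

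If the only nonzero coefficient is $v_x=1$, then $v=\phi_x$. If the only nonzero coefficient is $v_j$, we call $v$ a *block function* of $j$. It vanishes on regular cells. By (6) and the choice of donor cells, it is supported in $B_j$.

For $v\in V$ write

$$\mu_j=\|v_j\|_{L^\infty(B_j)},\qquad\mu_K=\max_{j\in I(K)}\mu_j,\qquad|v|_S^2=H^d\sum_j\mu_j^2 .$$

Equivalence of norms on $\mathbb P_p$ gives

$$H^d\mu_j^2\le C\|v\|_{Z_j}^2,\qquad\text{and so}\qquad|v|_S\le C\|v\|. \tag{8}$$

The next lemma says that, in the strip, functions in $V$ obey inverse estimates at scale $H$ rather than $h$.

**Lemma 3.** *For $v\in V$,*

$$\sum_{K\text{ strip}}\big(\|v\|_K^2+H^2\|\nabla v\|_K^2\big)+H\|v\|_\Gamma^2+H^3\|\nabla v\|_\Gamma^2\le C|v|_S^2, \tag{9}$$

$$H\|\nabla v\|_\Gamma^2\le C\|\nabla v\|^2. \tag{10}$$

*Proof.* On a strip cell $K$, the function $G\mathbf v$ is the nodal interpolant of $W=\sum_j\chi_jv_j$. Since $|\nabla v_j|\le C\mu_j/H$ on $B_j$, the function $W$ is $C\mu_K/H$-Lipschitz on $K$. Therefore $|G\mathbf v-W(x_K)|\le C\mu_Kh/H$ on $K$. The inverse inequality on $K$ gives

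$$\|G\mathbf v\|_{L^\infty(K)}+H\|\nabla G\mathbf v\|_{L^\infty(K)}\le C\mu_K. \tag{11}$$

Let $K$ be cut. The polynomial $\bar v_K$ is also $C\mu_K/H$-Lipschitz on $K$, and $\bar v_K(x_K)=W(x_K)$. Hence $|\bar v_K-G\mathbf v|\le C\mu_Kh/H$ on $K$. Taking $q=\beta_K$ in (7) gives

$$ch^d\|\beta_K\|_{L^\infty(K')}^2\le Ch^d\,\frac hH\,\mu_K\|\beta_K\|_{L^\infty(K)}.$$

The two norms of $\beta_K$ are equivalent, because $\operatorname{dist}(K,K')\le Ch$. Consequently

$$\|b_K\|_{L^\infty}+h\|\nabla b_K\|_{L^\infty}\le C\frac hH\mu_K. \tag{12}$$

The supports of the $b_K$ have measure at most $Ch^d$ and bounded overlap. Since $K\subset B_j$ for $j\in I(K)$,

$$\sum_{K\text{ strip}}h^d\mu_K^2\le C|v|_S^2,\qquad\sum_{K\text{ cut}}|\Gamma_K|\mu_K^2\le\sum_j|\Gamma\cap B_j|\mu_j^2\le CH^{-1}|v|_S^2 .$$

Together with (11), (12) and $v=G\mathbf v$ on cut cells, this proves (9).

For (10), we may assume that $v$ has mean zero on $\Omega$. Let $\tilde v$ be the Stein extension of $v|_\Omega$, so that $\|\nabla\tilde v\|_{\mathbb R^d}\le C\|\nabla v\|$. For a cut cell $K$, choose $j\in I(K)$. All $Z_i$ with $i\in I(K)$ lie in $B_j^*=B(y_j,7H)$. Let $\alpha$ be the mean of $\tilde v$ on $B_j^*$. Apply (11) and (8) to $v-\alpha\in V$, and then Poincaré's inequality:

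$$\|\nabla v\|_{L^\infty(K)}\le CH^{-1-d/2}\|\tilde v-\alpha\|_{B_j^*}\le CH^{-d/2}\|\nabla\tilde v\|_{B_j^*}.$$

Square, multiply by $|\Gamma_K|$ and sum. The sets $\Gamma_K$ assigned to one $j$ have total measure at most $CH^{d-1}$, and the balls $B_j^*$ have bounded overlap. This gives (10). ∎

## 4. Proof of Theorem 1

We first define a block-diagonal form $m$, and then show that it is row-sum lumping in a suitable basis. For $q,q'\in\mathbb P_p$ and $v,w\in V$, put

$$\mathfrak m_j(q,q')=\sum_{x\text{ not free}}\omega_x\chi_j(x)q(x)q'(x)+\sum_{K\text{ cut}}\chi_j(x_K)\int_{K\cap\Omega}qq',$$

$$m(v,w)=\sum_{x\text{ free}}\omega_xv_xw_x+\sum_j\mathfrak m_j(v_j,w_j).$$

We compare $m$ with the form that uses quadrature on interior cells and exact integration on cut cells,

$$\langle g,w\rangle=\sum_x\omega_xg(x)w(x)+\sum_{K\text{ cut}}\int_{K\cap\Omega}gw .$$

**Lemma 4.** *For $q\in\mathbb P_p$ and $v,w\in V$,*

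$$m(q,w)=\langle q,w\rangle, \tag{13}$$

$$m(v,v)\ge\sum_{\delta(x)>H-h}\omega_xv(x)^2+c_0|v|_S^2, \tag{14}$$

*with $c_0>0$ independent of $L$. Moreover $c\|v\|^2\le m(v,v)\le C\|v\|^2$.*

*Proof.* By the definitions,

$$m(q,w)=\sum_x\omega_xq(x)G\mathbf w(x)+\sum_{K\text{ cut}}\int_{K\cap\Omega}q\bar w_K=\langle q,G\mathbf w\rangle+\sum_{K\text{ cut}}\int_{K\cap\Omega}q(\bar w_K-G\mathbf w).$$

The corrections $b_K$ belonging to $w$ vanish on cut cells. So by (7), the last sum equals $\sum_K\langle q,b_K\rangle$. This proves (13).

By convexity, $\sum_j\chi_jv_j^2\ge(\sum_j\chi_jv_j)^2$. Hence $m(v,v)\ge\sum_x\omega_xG\mathbf v(x)^2$. At nodes with $\delta>H-h$ we have $G\mathbf v=v$. The nodes of core cells are distinct from these, and distinct for different $j$. They contribute at least

$$\sum_j\ \sum_{K\text{ core cell of }j}Q_K(v_j^2)\ge c\sum_j\|v\|_{Z_j}^2\ge c_0|v|_S^2 .$$

This proves (14).

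All nodes of non-strip cells satisfy $\delta>H-h$, so (14) and (9) give $\|v\|^2\le Cm(v,v)$. Conversely, $\mathfrak m_j(v_j,v_j)\le CH^d\mu_j^2$ and $\sum_{x\text{ free}}\omega_xv_x^2\le C\|v\|^2$. Now use (8). ∎

**The basis.** By Lemma 4 and its proof, $\mathfrak m_j$ is an inner product on $\mathbb P_p$, and $\mathfrak m_j(1,1)$ is comparable to $H^d$. Let $n_p=\dim\mathbb P_p$ and $s_j^2=\mathfrak m_j(1,1)/n_p$.

Choose an isometry from $\mathbb R^{n_p}$ onto $(\mathbb P_p,\mathfrak m_j)$ that maps $s_j(1,\dots,1)$ to the constant polynomial $1$. This is possible because the two have the same norm. Let $q_{j1},\dots,q_{jn_p}$ be the images of $s_j$ times the coordinate vectors. They are orthogonal, have squared norm $s_j^2$, and sum to $1$.

Let $\{\psi_i\}$ consist of the $\phi_x$ at free nodes and of the block functions with $v_j=q_{j\alpha}$. This basis is $m$-orthogonal and sums to $1$. Part 1 of the theorem follows from Section 3. By (13) and (Q),

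$$m(\psi_i,\psi_i)=m(1,\psi_i)=\langle1,\psi_i\rangle=\int_\Omega\psi_i=\sum_l(\psi_i,\psi_l). \tag{15}$$

Thus $m$ is exactly the row-sum lumped form. Its diagonal entries are $\omega_x\ge ch^d$ and $s_j^2\ge cH^d$. With Lemma 4, this proves part 2.

**Coercivity.** In the Dirichlet case, Young's inequality and (10) give

$$2|(\partial_nv,v)_\Gamma|\le\frac{2h}\gamma\|\nabla v\|_\Gamma^2+\frac\gamma{2h}\|v\|_\Gamma^2\le\frac{C}{L}\|\nabla v\|^2+\frac\gamma{2h}\|v\|_\Gamma^2 .$$

For $L\ge L_0$ with $L_0$ large enough, it follows that

$$a(v,v)\ge\tfrac12\|\nabla v\|^2+\tfrac\gamma{2h}\|v\|_\Gamma^2\qquad(v\in V). \tag{16}$$

In the Neumann case, (16) holds trivially without its last term. So $A\ge0$.

**The largest eigenvalue.** Restricting the Rayleigh quotient to the span of the free $\phi_x$ gives $\lambda_{\max}(A)\ge\lambda(H)$.

For the upper bound, let $v\in V$ and $v^\circ=\sum_{\delta(x)>H-h}v(x)\phi_x$. Then $v^\circ=v$ on every non-strip cell, so

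$$\sum_{K\text{ not strip}}\|\nabla v\|_K^2\le\|\nabla v^\circ\|^2\le\lambda(H-h)\sum_{\delta(x)>H-h}\omega_xv(x)^2 .$$

By (9), the strip cells and the boundary terms contribute to $a(v,v)$ at most

$$C(H^{-2}+h^{-1}H^{-1})|v|_S^2\le CL^{-1}h^{-2}|v|_S^2 .$$

Testing with a single free $\phi_x$ shows that $\lambda(H-h)\ge ch^{-2}$. After enlarging $L_0$, the last contribution is therefore at most $\lambda(H-h)\,c_0|v|_S^2$. Adding the two bounds and using (14) gives $a(v,v)\le\lambda(H-h)\,m(v,v)$. This completes the proof of Theorem 1. ∎

## 5. Interpolation and the lumping error

From now on we take $h_0(L)$ so small that $C_Lh^{1/2}\le1$ for each of the finitely many constants $C_L$ below.

Let $\Omega_{\rm r}$ be the union of the regular cells. Define

$$\|w\|_\partial^2=\|\nabla w\|_{\Omega\setminus\Omega_{\rm r}}^2+h^{-1}\|w\|_\Gamma^2+h\|\nabla w\|_\Gamma^2,\qquad\|w\|_*^2=\|w\|^2+\|\nabla w\|_{\Omega_{\rm r}}^2+\|w\|_\partial^2,$$

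omitting the terms on $\Gamma$ in the Neumann case. On $V_h+H^2(\Omega)$,

$$|a(v,w)|\le\|\nabla v\|_{\Omega_{\rm r}}\|\nabla w\|_{\Omega_{\rm r}}+C\|v\|_\partial\|w\|_\partial . \tag{17}$$

By (10), (16) and Lemma 4, the form $\tilde a=a+m$ satisfies $\tilde a(v,v)\ge c\|v\|_*^2$ on $V$.

Let $\Pi_Z$ denote the $L^2(Z)$ projection onto $\mathbb P_p$. For continuous $g$, let $Jg\in V$ have coefficients

$$v_x=g(x),\qquad v_j=\Pi_{Z_j}g .$$

For $g\in L^2(\Omega)$, define $\tilde Jg$ in the same way, but with $v_x=(\Pi_{K_x}g)(x)$ for a fixed cell $K_x$ containing $x$.

**Lemma 5.** *If $\|g\|_{W^{p+1,\infty}(\Omega)}\le1$, then*

$$\|g-Jg\|\le Ch^{p+1},\qquad\|\nabla(g-Jg)\|_{L^\infty(\Omega_{\rm r})}\le Ch^p,\qquad\|g-Jg\|_\partial\le C_Lh^{p+1/2}. \tag{18}$$

*If $\|z\|_{H^2(\Omega)}\le1$ and $z_h=\tilde Jz$, then*

$$\|\nabla(z-z_h)\|_{\Omega_{\rm r}}\le Ch,\qquad\|z-z_h\|_\partial\le C_Lh, \tag{19}$$

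$$\sum_{K\text{ regular}}\|z_h\|_{H^2(K)}^2\le C,\qquad\sum_{K\text{ not regular}}\|z_h\|_{H^2(K)}^2\le C_L,\qquad\sum_Kh^{d/2}\|z_h\|_{H^2(K)}\le C. \tag{20}$$

*Proof.* Both operators reproduce $\mathbb P_p$. On a regular cell they depend only on the data in the cells meeting it. They are bounded there in $L^\infty$ and $L^2$ respectively, with constant $C$.

On any other active cell they depend only on the data in $\Omega\cap B(x_K,4H)$. By the definition of $G$ and by (12), they are bounded there with constant $C_L$.

Apply the Bramble–Hilbert lemma to the Stein extensions on balls containing these sets, and use inverse inequalities on $K$. This gives

$$\|\nabla^i(g-Jg)\|_{L^\infty(K)}\le C'h^{p+1-i}\quad(i\le1),\qquad\|\nabla^i(z-z_h)\|_K\le C'h^{2-i}\|z\|_{H^2(B(x_K,r_K))}\quad(i\le2).$$

Here $(C',r_K)=(C,2h)$ on regular cells and $(C',r_K)=(C_L,4H)$ otherwise. Sum over the cells, using that the non-regular cells have total measure at most $C_Lh$.

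For the boundary terms in (19), use

$$\|w\|_{\Gamma\cap K}^2\le C\big(h^{-1}\|w\|_K^2+h\|\nabla w\|_K^2\big).$$

This follows by extending $w$ from $K$ with a scaled extension operator and applying the trace inequality $\|w\|_\Gamma^2\le C\|w\|\,\|w\|_{H^1(\Omega)}$.

Finally, by Cauchy–Schwarz and the first two bounds in (20), the last sum in (20) is at most $C+C_Lh^{1/2}$. ∎

**Lemma 6.** *Let $\|g\|_{W^{p+1,\infty}(\Omega)}\le1$, $w\in V$ and $i\in\{1,2\}$. Then*

$$|m(Jg,w)-(g,w)|\le Ch^{p-1+i}\sum_{K\text{ interior}}h^{d/2}\|w\|_{H^i(K)}+C_Lh^{p+3/2}\|w\|. \tag{21}$$

*For $z\in H^1(\Omega)$,*

$$|m(\tilde Jz,w)-(z,w)|\le C_Lh\|z\|_{H^1(\Omega)}\|w\|. \tag{22}$$

*Proof.* We first estimate $m(Jg,w)-\langle g,w\rangle$. It vanishes when $w=\phi_x$ with $x$ free. If $w$ is a block function of $j$, then (13) with $q=\Pi_{Z_j}g$ gives

$$m(Jg,w)-\langle g,w\rangle=\langle\Pi_{Z_j}g-g,w\rangle .$$

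On $B_j\cap\Omega$ we have $|\Pi_{Z_j}g-g|\le CH^{p+1}$ and $|w|\le C\mu_j$, where now $\mu_j=\|w_j\|_{L^\infty(B_j)}$. So this term is at most $CH^{p+1+d}\mu_j$. There are at most $CH^{1-d}$ blocks. For general $w$, Cauchy–Schwarz and (8) therefore give

$$|m(Jg,w)-\langle g,w\rangle|\le CH^{p+3/2}|w|_S\le C_Lh^{p+3/2}\|w\|.$$

Next, $\langle g,w\rangle-(g,w)=\sum_{K\text{ interior}}\mathcal E_K(gw)$, where $\mathcal E_K=Q_K-\int_K$. Let $\pi$ be the Taylor polynomial of $w|_K$ at $x_K$ of degree $i-1$. Let $g_0$ be that of $g$ of degree $\max(p-2,0)$. By (Q),

$$\mathcal E_K(gw)=\mathcal E_K(g\pi)+\mathcal E_K\big((g-g_0)(w-\pi)\big).$$

Since $\mathcal E_K$ vanishes on $\mathbb P_p$, the first term is at most $Ch^{d+p+1}\|w\|_{W^{i-1,\infty}(K)}$. The second is at most $Ch^{d+p-1+i}\|w\|_{W^{i,\infty}(K)}$. The inverse inequality $\|w\|_{W^{i,\infty}(K)}\le Ch^{-d/2}\|w\|_{H^i(K)}$ now gives (21).

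For (22), write $w=\sum\alpha_l\psi_l$ and $\tilde Jz=\sum z_l\psi_l$. By (15),

$$(z,w)-m(\tilde Jz,w)=\sum_l\alpha_l\int_\Omega\psi_l\,(z-z_l).$$

There are balls $O_l$ of radius $3H$, with overlap at most $C_L$, such that $\operatorname{supp}\psi_l\subset O_l$ and $|z_l|\le C_Lh^{-d/2}\|z\|_{O_l}$. The functional $z\mapsto z_l$ reproduces constants, because $\sum\psi_l=1$. Poincaré's inequality thus gives $\|z-z_l\|_{O_l}\le C_Lh\|\nabla z\|_{O_l}$.

By Lemma 4 and the size of the masses, $\|\psi_l\|\le C_Lh^{d/2}$ and $h^d\sum\alpha_l^2\le C\|w\|^2$. Cauchy–Schwarz yields (22). ∎

## 6. The elliptic projection

For $v\in W^{p+3,\infty}(\Omega)$ satisfying the boundary condition, define $Rv\in V$ by

$$(A+1)Rv=J(v-\Delta v). \tag{23}$$

**Lemma 7.** *If $\|v\|_{W^{p+3,\infty}(\Omega)}\le1$, then $\|Rv-Jv\|_*\le Ch^p$. Under (R), also $\|Rv-Jv\|\le Ch^{p+1}$.*

*Proof.* Put $e=Rv-Jv$, $\zeta=v-Jv$ and $g=-\Delta v$. By (2) and (23),

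$$\tilde a(e,w)=\ell(w):=a(\zeta,w)+m(Jg,w)-(g,w)\qquad(w\in V). \tag{24}$$

**Step 1: energy estimate.** By (17), (18) and (21) with $i=1$,

$$|\ell(w)|\le\big(Ch^p|\Omega\cap\operatorname{supp}w|^{1/2}+C_Lh^{p+1/2}\big)\|w\|_* . \tag{25}$$

Taking $w=e$ gives $\|e\|_*\le Ch^p$.

**Step 2: local estimate near $\Gamma$.** This step, in the spirit of [16], keeps the $L^2$ constant independent of $L$.

Let $r=Mh$, where $M\ge2L$ will be chosen depending on $L$. Let $\eta=\min\{1,(2-\delta/r)_+\}$. Define $D:V\to V$ by $D\psi_i=\eta_i\psi_i$, where $\eta_i=\eta(x)$ if $\psi_i=\phi_x$ with $x$ free, and $\eta_i=1$ for block functions.

On non-regular cells $Dw=w$. On regular cells $Dw$ is the nodal interpolant of $\eta w$. Since $\eta$ varies by at most $h/r$ on a cell, inverse inequalities give

$$\|Dw\|\le C\|w\|,\qquad\|Dw\|_*\le C\big(\|w\|_*+r^{-1}\|w\|\big).$$

Write $e=\sum e_i\psi_i$. By symmetry of $\tilde a$,

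$$\tilde a(De,De)=\tilde a(e,D^2e)-\tfrac12\sum_{i,l}(\eta_i-\eta_l)^2\,\tilde a(\psi_i,\psi_l)\,e_ie_l .$$

If $\eta_i<1$, then $\psi_i$ is supported on regular cells, where block functions vanish. So each nonzero term of the sum involves two free nodes of a common cell. For these, $|\eta_i-\eta_l|\le h/r$ and $|\tilde a(\psi_i,\psi_l)|\le Ch^{d-2}$. The sum is therefore at most $Cr^{-2}\|e\|^2$ in absolute value.

The function $D^2e$ is supported in $\Sigma_{3r}$. Hence (24) and (25) give

$$c\|De\|_*^2\le C_LM^{1/2}h^{p+1/2}\big(\|De\|_*+r^{-1}\|e\|\big)+Cr^{-2}\|e\|^2 .$$

By Young's inequality,

$$\|e\|_\partial\le\|De\|_*\le C_LM^{1/2}h^{p+1/2}+\frac C{Mh}\|e\|. \tag{26}$$

**Step 3: duality.** Assume (R). Let $z-\Delta z=e$ with the boundary condition, and let $z_h=\tilde Jz$. By (2), $\|e\|^2=a(e,z)+(e,z)$. Use (24) with $w=z_h$, and (2) once more, to obtain

$$\|e\|^2=a(e-\zeta,z-z_h)-(\zeta,\Delta z)+\big[(e,z)-m(e,z_h)\big]+\big[m(Jg,z_h)-(g,z_h)\big].$$

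Up to the factor $\|z\|_{H^2(\Omega)}\le C\|e\|$, the four terms are bounded, in order, by:

* $Ch^{p+1}+C_Lh\,(\|e\|_\partial+h^{p+1/2})$, using (17)–(19) and Step 1;
* $Ch^{p+1}$, using (18);
* $C_Lh\|e\|$, using (22);
* $Ch^{p+1}+C_Lh^{p+3/2}$, using (20) and (21) with $i=2$.

Inserting (26) gives

$$\|e\|\le Ch^{p+1}+C_LM^{1/2}h^{p+3/2}+C_L(M^{-1}+h)\|e\|,$$

with constants independent of $M$. Choose $M$ so that $C_L/M\le1/4$. Then choose $h_0(L)$ so that $C_Lh\le1/4$ and $C_L(Mh)^{1/2}\le1$. This gives $\|e\|\le Ch^{p+1}$. ∎

## 7. Proof of Theorem 2

Normalize $\mathcal U=1$. Let $\epsilon=h^{p+1}$ if (R) holds, and $\epsilon=h^p$ otherwise. We work in the norm $\|v\|_m=m(v,v)^{1/2}$, which is equivalent to $\|v\|$ on $V$. By Theorem 1, $k^2A$ is self-adjoint for $m$ with spectrum in $[0,4]$. So every fixed polynomial in $k^2A$ is uniformly bounded.

**The error equations.** Let $U=Ru$ and $e^n=U(t_n)-u_h^n$. By (1) and (23),

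$$U''+AU=Jf+\rho,\qquad\rho=(R-J)(u_{tt}-u).$$

Lemmas 5 and 7 give $\|\partial_t^l\rho\|_m\le C\epsilon$ for $l\le2\nu$, and $\|\partial_t^lU\|_m\le C$ for $l\le2\nu+2$. The differences $d_l=\partial_t^lU(t)-y_l$ in the recursion (4) satisfy

$$d_{l+2}=-Ad_l+\partial_t^l\rho(t).$$

In particular, at $t=t_n$,

$$k^{2l}d_{2l}=(-k^2A)^le^n+k^2\sum_{i=0}^{l-1}(-k^2A)^{l-1-i}k^{2i}\partial_t^{2i}\rho(t_n).$$

Define

$$\Psi(s)=2\sum_{l=1}^\nu\frac{(-1)^{l-1}s^l}{(2l)!}.$$

Subtracting (5) from the Taylor expansion of $U(t_{n+1})-2U(t_n)+U(t_{n-1})$ gives

$$e^{n+1}-2e^n+e^{n-1}+\Psi(k^2A)e^n=k^2\tau^n,\qquad\|\tau^n\|_m\le C(\epsilon+k^{2\nu}). \tag{27}$$

For the first step, $e^1=\sum_{l=0}^{2\nu}k^ld_l/l!+O(k^{2\nu+1})$, with $d_0=e^0$ and $d_1=(R-J)u_t(0)$. The terms containing $d_0$ add up to $(1-\frac12\Psi(k^2A))e^0$. Every other term is a bounded polynomial in $k^2A$ applied to $kd_1$ or to some $k^{l+2}\partial_t^l\rho(0)$. Hence

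$$e^1=\big(1-\tfrac12\Psi(k^2A)\big)e^0+k\xi,\qquad\|\xi\|_m\le C(\epsilon+k^{2\nu}). \tag{28}$$

Lemma 7 also gives $\|e^0\|_m\le C\epsilon$ and $\|A^{1/2}e^0\|_m\le Ch^p$.

**Solving the recursion.** For $0\le s\le4$, the terms of $\Psi(s)$ alternate in sign and decrease in size. Therefore

$$\tfrac23s\le\Psi(s)\le s,\qquad\text{and}\qquad\Psi(s)\le s-\frac{s^2}{12}+\frac{s^3}{360}<3\quad\text{if }\nu\ge2. \tag{29}$$

On the eigenspace of $A$ with eigenvalue $\lambda$, write $\Psi(k^2\lambda)=4\sin^2(\theta/2)$ with $\theta\in[0,\pi]$. Let $S_n=\sin(n\theta)/\sin\theta$, extended continuously to $\theta=0$ and $\theta=\pi$. On this eigenspace, (27) and (28) give

$$e^n=\cos(n\theta)\,e^0+kS_n\xi+k^2\sum_{i=1}^{n-1}S_{n-i}\tau^i. \tag{30}$$

**Part (a).** Since $|S_n|\le n$ and $nk\le T$, formula (30) gives $\|e^n\|_m\le C(\epsilon+k^{2\nu})$. Lemmas 5 and 7 give $\|u-U\|\le C\epsilon$. This proves (a), and also bounds the $L^2$ part of the $H^1$ norm in (b).

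**Parts (b) and (c).** Under the hypothesis of (b), (29) shows that $\cos(\theta/2)\ge1/2$ if $\nu\ge2$, and $\cos(\theta/2)\ge\sqrt{1-\sigma^2}$ if $\nu=1$. It also shows that

$$2\sin(\theta/2)\le k\sqrt\lambda\le\sqrt6\,\sin(\theta/2).$$

Consequently

$$k\sqrt\lambda\,|S_n|\le C,\qquad|S_{n+1}-S_n|=\frac{|\cos((n+\frac12)\theta)|}{\cos(\theta/2)}\le C,\qquad|\cos((n+1)\theta)-\cos(n\theta)|\le k\sqrt\lambda .$$

Applying these bounds to (30) gives

$$\|A^{1/2}e^n\|_m+k^{-1}\|e^{n+1}-e^n\|_m\le C\big(\|A^{1/2}e^0\|_m+\epsilon+k^{2\nu}\big).$$

By (16), $\|\nabla e^n\|^2\le2\|A^{1/2}e^n\|_m^2$. Lemmas 5 and 7 give $\|u-U\|_{H^1(\Omega)}\le Ch^p$ and $\|\partial_t(u-U)\|\le C\epsilon$. The triangle inequality proves (b).

In (c) we have $e^0=0$ and $\epsilon=h^{p+1}$, so the same inequalities prove (c). ∎

## 8. Remarks

**Spectral elements.** The standard spectral element method also evaluates the stiffness by Gauss–Lobatto quadrature. Both theorems hold if this is done on interior cells, with $\lambda(r)$ and $\lambda_{\rm bg}$ defined accordingly.

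Indeed, $a$ then changes by $a'(v,w)=\sum_{K\text{ interior}}\mathcal E_K(\nabla v\cdot\nabla w)$. For this rule,

$$0\le\mathcal E_K(|\nabla w|^2)\le C\|\nabla w\|_K^2,\qquad\mathcal E_K(\nabla q\cdot\nabla w)=0\qquad(w\in P(K),\ q\in\mathbb P_p).$$

So (16) persists, and the proof of (3) applies with $Q_K(|\nabla v|^2)$ in place of $\|\nabla v\|_K^2$ on interior cells.

In Lemma 7, put $\iota_K=\inf_{q\in\mathbb P_p}\|\nabla(Jv-q)\|_K$. This is at most $Ch^{p+d/2}$ on regular cells and $C_Lh^{p+d/2}$ on the others. The functional $\ell$ gains the term $-a'(Jv,w)$, which therefore satisfies (25). The duality identity gains the term $-a'(e+Jv,z_h)$, which is bounded by

$$Ch\sum_{K\text{ interior}}\big(\|\nabla e\|_K+\iota_K\big)\|z_h\|_{H^2(K)} .$$

By (20), this obeys the same bound as the first term in Step 3. The rest of the proof is unchanged.

**Scope.** The theorems concern the extension of Section 3, not that of [1]. Integrals over cut cells and over $\Gamma$ are assumed exact, as in [1]. The smoothness required of $u$ is not minimal. The threshold $L_0$ depends on $p$ and on the Lipschitz character of $\Omega$. I have not optimized $L_0$ or $h_0(L)$, and the results do not say how narrow the strip can be in practical computations.
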